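**Higher order embeddings by multiples of an ample divisor**

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The purpose of this note is to prove a theorem of Reider type, valid in every dimension, for high multiples of an ample line bundle, and to deduce their exact order of very ampleness. We work over the complex numbers.

A line bundle $M$ on $X$ *separates* a finite subscheme $Z$ if $H^0(X,M)\to H^0(Z,M)$ is onto. It is *$k$-very ample* if it separates every subscheme of length at most $k+1$. By a *curve* we mean a closed subscheme $\Gamma$ of pure dimension one without embedded points, and we set $p_a(\Gamma)=1-\chi(\mathcal O_\Gamma)$.

**Theorem.** Let $X$ be a projective variety of positive dimension, $L$ an ample line bundle and $B$ any line bundle on $X$. Let $d$ be the least $L$-degree of a curve in $X$. There are $\varepsilon>0$ and $m_0$ such that the following holds for $M=B+mL$ with $m\ge m_0$.

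(i) Let $Z$ be a subscheme of length $\ell\le \varepsilon m^2$ which is minimal among those not separated by $M$. Then $Z$ lies on a curve $\Gamma\subset X$ with
$$L\cdot\Gamma\le 8\ell/m\qquad\text{and}\qquad M\cdot\Gamma-\ell\le 2p_a(\Gamma)-2 .$$

(ii) $M$ is $k$-very ample if and only if $k\le M\cdot C-2p_a(C)$ for every integral curve $C$ with $L\cdot C=d$.

The application we have in mind is the higher order form of Fujita's conjecture. It predicts that $K_X+(n+k+1)L$ is $k$-very ample for every ample $L$ on a smooth projective $n$-fold.

**Corollary.** Let $X$ be a smooth projective variety of dimension $n\geq 2$, and let $L$ be ample.

(i) If $X$ contains no curve of $L$-degree one, then $K_X+(n+k+1)L$ is $k$-very ample for all large $k$.

(ii) In general, this conclusion holds if and only if every curve $C$ with $L\cdot C=1$ satisfies
$$2p_a(C)-2\le K_X\cdot C+n-1. \tag{1.1}$$

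(iii) A curve with $L\cdot C=1$ satisfies (1.1) in each of the following cases:

- (a) $C\cong\mathbb P^1$;
- (b) $C$ is a local complete intersection whose normal bundle has semistable pullback to the normalization;
- (c) at its generic point, $C$ is the scheme-theoretic intersection of $n-1$ effective divisors numerically equivalent to $L$.

**Remark 1.1.** This falls short of the full conjecture in two respects. The threshold for $k$ depends on $(X,L)$, so we obtain nothing about very ampleness itself. Also, we do not prove (1.1) for an arbitrary curve of degree one. With no hypothesis on such curves, the Theorem still shows that $K_X+(k+c)L$ is $k$-very ample for every $k\geq 0$, where $c$ depends only on $(X,L)$.

For surfaces the conjecture follows from the theorem of Beltrametti and Sommese [BS], which extends Reider's [R]. The inequality $M\cdot\Gamma-\ell\le 2p_a(\Gamma)-2$ is the one that appears there, and our range $\ell\le\varepsilon m^2$ has the same order as theirs. For threefolds, Bayer, Bertram, Macrì and Toda [BBMT] derived a criterion of Reider type from a conjectural Bogomolov–Gieseker inequality. In every dimension, the method of Angehrn and Siu [AS] and its refinements give effective results for reduced subschemes.

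For arbitrary subschemes one can try to separate jets, but this brings in Seshadri constants. These can be arbitrarily small by Miranda's example [L, Example 5.2.1], so jets do not give the coefficient $1$ in front of $k$.

Our argument uses Hilbert functions instead. The idea that slow growth of the Hilbert function of a finite scheme forces a curve to appear goes back to Castelnuovo theory. The version closest to our Lemma 2.1 is due to Bigatti, Geramita and Migliore [BGM]. We use it to place $Z$ on a one-dimensional scheme whose regularity is so small that all sections of $M$ on it extend to $X$. That scheme may be nonreduced and have embedded points. Passing to a minimal subscheme on which separation still fails removes the embedded points, and Serre duality then gives the exact numerical inequality.

## 2. Preliminary material and lemmas

Let $R$ be the homogeneous coordinate ring of $\mathbb P^N$. We will use two known results. The first is a special case of the hyperplane restriction theorem [G].

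**Theorem (Green).** Let $A$ be a graded quotient of $R$ with $\dim A_j\le j$ for some $j\geq 1$. Then $(A/hA)_j=0$ for a general linear form $h$.

The second is one implication of [BaS, Theorem 1.10].

**Theorem (Bayer–Stillman).** Let $J\subset R$ be a homogeneous ideal generated in degrees at most $i$. Suppose there are linear forms $h_1,\dots,h_p$ with $(J,h_1,\dots,h_p)_i=R_i$ and
$$((J,h_1,\dots,h_{q-1}):h_q)_i=(J,h_1,\dots,h_{q-1})_i\qquad (q=1,\dots,p).$$
Then $J$ is $i$-regular.

**Lemma 2.1.** Let $Z\subset\mathbb P^N$ be a finite subscheme of length $\ell\le t^2$, where $t$ is a positive integer. There is an integer $i$ with $t\le i<3t$ such that the forms of degree at most $i$ vanishing on $Z$ define a scheme $Y$ with the following properties:

- $\dim Y\le 1$;
- $\mathcal I_Y$ is $i$-regular;
- every curve contained in $Y$ has degree at most $\ell/t$.

*Proof.* Let $I$ be the saturated ideal of $Z$, and let $h_1$ be a linear form vanishing at no point of $Z$. Put $A=R/(I,h_1)$ and $a_j=\dim A_j$. Since $h_1$ is not a zero divisor on $R/I$, we have $\sum_j a_j=\ell$. Hence there is a $j$ with $t\le j<2t$ and
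$$a_j\le \ell/t\le t\le j.$$

By Green's theorem there is a linear form $h_2$ such that $A/h_2A$ vanishes in degree $j$, and so in all higher degrees. Thus $h_2:A_s\to A_{s+1}$ is onto for $s\ge j$, and
$$t\ge a_j\ge a_{j+1}\ge\dots\ge0.$$
So $a_i=a_{i+1}$ for some $i$ with $j\le i\le j+t$. For this $i$ the map $h_2:A_i\to A_{i+1}$ is bijective.

Let $J\subset I$ be the ideal generated by the elements of $I$ of degree at most $i$. Then $J_i=I_i$, and therefore
$$(J:h_1)_i\subset (I:h_1)_i=J_i,$$
$$((J,h_1):h_2)_i\subset((I,h_1):h_2)_i=(I,h_1)_i=(J,h_1)_i,$$
$$(J,h_1,h_2)_i=R_i .$$
By the theorem of Bayer and Stillman, $J$ is $i$-regular. The last equality shows that $Y=V(J)$ misses the linear space $h_1=h_2=0$, so $\dim Y\le1$.

The same equality shows that multiplication by $h_2$ on $R/(J,h_1)$ is onto from degree $i$ on. Hence, for $s\geq i$,
$$\dim (R/J)_s-\dim(R/J)_{s-1}\le\dim (R/(J,h_1))_s\le a_i\le \ell/t .$$
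The coefficient of $s$ in the Hilbert polynomial of $Y$ is thus at most $\ell/t$, which gives the last assertion. $\square$

**Lemma 2.2.** Let $\mathcal F$ be an $r$-regular coherent sheaf on $\mathbb P^N$. Let $Y$ be a subscheme of dimension at most one with $\mathcal I_Y$ $i$-regular. Then
$$H^0(\mathcal F(s))\longrightarrow H^0(\mathcal F(s)\otimes\mathcal O_Y)$$
is onto for $s\ge r+i$.

*Proof.* The sheaf $\mathcal I_Y$ has a left resolution whose $p$-th term is a sum of copies of $\mathcal O(-i-p)$ [L, Proposition 1.8.8]. Tensoring with $\mathcal F(s)$ and mapping onto $\mathcal I_Y\cdot\mathcal F(s)$, we get a complex
$$\dots\to \mathcal C_1\to \mathcal C_0\to \mathcal I_Y\cdot\mathcal F(s)\to0 .$$
It is exact at the last term, and exact everywhere off $Y$. The regularity of $\mathcal F$ gives $H^{p+1}(\mathcal C_p)=0$ for all $p\ge 0$.

Let $\mathcal K_p$ and $\mathcal B_p$ be the kernel and the image of the map leaving $\mathcal C_p$. Then $H^{p+1}(\mathcal B_p)$ injects into $H^{p+2}(\mathcal K_p)$. The latter is a quotient of $H^{p+2}(\mathcal B_{p+1})$, because $\mathcal K_p/\mathcal B_{p+1}$ is supported in dimension at most one.

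Since $H^{p+1}(\mathcal B_p)=0$ for $p\ge N$, descending induction gives $H^1(\mathcal B_0)=0$. As $\mathcal B_0=\mathcal I_Y\cdot\mathcal F(s)$, the lemma follows. $\square$

The next lemma is the source of the numerical inequality in the Theorem.

**Lemma 2.3.** Let $Y$ be a projective scheme of dimension at most one, and let $M$ be a line bundle on $Y$ that does not separate the finite subscheme $Z\subset Y$. Then there is a curve $\Gamma\subset Y$ such that $M|_\Gamma$ does not separate $W=Z\cap\Gamma$ and
$$M\cdot\Gamma-\operatorname{length}W\le 2p_a(\Gamma)-2 .$$

*Proof.* Since $Y$ is Noetherian, we can choose a closed subscheme $\Gamma\subset Y$ which is minimal with the property that $M|_\Gamma$ does not separate $W=Z\cap \Gamma$. Clearly $\Gamma$ is not empty.

We first show that $\Gamma$ is a curve. If not, $\mathcal O_\Gamma$ contains a nonzero ideal $\mathcal T$ of finite length. Let $\Gamma'$ be the subscheme it defines. By minimality, $M|_{\Gamma'}$ separates $Z\cap\Gamma'$. Its sections lift to $\Gamma$, because $H^1(\mathcal T\otimes M)=0$. Moreover, the kernel of
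$$H^0(W,M)\to H^0(Z\cap\Gamma',M)$$
is the image of $H^0(\mathcal T\otimes M)\subset H^0(\Gamma,M)$. So $M|_\Gamma$ separates $W$, a contradiction.

Thus $\Gamma$ is Cohen–Macaulay of pure dimension one. Let $\mathcal I\subset\mathcal O_\Gamma$ be the ideal of $W$. The coboundary
$$\partial:H^0(W,M)\to H^1(\mathcal I\otimes M)$$
is nonzero. By Serre duality there is a homomorphism $\psi:\mathcal I\otimes M\to\omega_\Gamma$ with $H^1(\psi)\circ\partial\ne0$.

We claim that $\psi$ is injective. Write $\ker\psi=\mathfrak a\otimes M$, where $\mathfrak a\subset\mathcal I$ is an ideal, and let $\Gamma''\supset W$ be the subscheme defined by $\mathfrak a$. The nonzero map $H^1(\psi)\circ\partial$ factors through
$$H^0(W,M)\to H^1((\mathcal I/\mathfrak a)\otimes M),$$
which is the coboundary for $W\subset\Gamma''$. Hence $M|_{\Gamma''}$ does not separate $W$, and minimality gives $\mathfrak a=0$.

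The sheaves $\mathcal O_\Gamma$ and $\omega_\Gamma$ have the same length at each generic point of $\Gamma$. So the cokernel of $\psi$ has finite length, and
$$M\cdot\Gamma+\chi(\mathcal O_\Gamma)-\operatorname{length}W=\chi(\mathcal I\otimes M)\le\chi(\omega_\Gamma)=-\chi(\mathcal O_\Gamma).$$
This is the required inequality. $\square$

Finally we recall the classical genus bound. We include its proof because we need it for nonreduced curves.

**Lemma 2.4.** A curve $\Gamma\subset\mathbb P^N$ of degree $e$ has $p_a(\Gamma)\le (e-1)(e-2)/2$.

*Proof.* A general hyperplane section of $\Gamma$ is a finite scheme of length $e$. Its Hilbert function is at least $\min(j+1,e)$ in degree $j$, and it bounds from below the first difference of the Hilbert function of $\Gamma$. Summing over $0\le j\le s$, with $s$ large, we get
$$es+1-p_a(\Gamma)\ge e(s+1)-\frac{e(e-1)}2 . \qquad\square$$

## 3. Proof of Theorem

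Choose $a$ such that $aL$ is very ample, and embed $X$ in $\mathbb P^N$ by $|aL|$. Choose $r$ such that the sheaves $B+bL$, for $0\le b<a$, are $r$-regular on $\mathbb P^N$. Choose $t_0\geq 1$ such that the ideal of $X$ is generated in degrees at most $t_0$.

Write $m=as+b$ with $0\le b<a$, and put $t=\lfloor s/4\rfloor$. For large $m$ we have
$$t\ge t_0,\qquad 3t+r\le s,\qquad t\ge \frac m{8a}. \tag{3.1}$$
We take $\varepsilon=(8a)^{-2}$.

*Proof of (i).* By (3.1) we have $\ell\le t^2$, so Lemma 2.1 provides an integer $i$ and a scheme $Y\supset Z$. Since $i\ge t_0$, the scheme $Y$ is contained in $X$. Since $r+i\le s$, Lemma 2.2 applied to $B+bL$ shows that
$$H^0(X,M)\to H^0(Y,M)$$
is onto. Therefore $M|_Y$ does not separate $Z$.

Let $\Gamma\subset Y$ be the curve given by Lemma 2.3. The scheme $Z\cap\Gamma$ is not separated by $M|_\Gamma$, so it is not separated by $M$ either. The minimality of $Z$ forces $Z\subset\Gamma$, and Lemma 2.3 then gives
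$$M\cdot\Gamma-\ell\le 2p_a(\Gamma)-2.$$
Finally, Lemma 2.1 and (3.1) give $aL\cdot\Gamma\le\ell/t\le 8a\ell/m$.

*Proof of (ii).* Choose $u$ such that $uL+B$ and $uL-B$ are ample. By this choice and Lemma 2.4, every curve $\Gamma\subset X$ satisfies
$$|B\cdot\Gamma|\le u\,L\cdot\Gamma,\qquad 2p_a(\Gamma)\le (aL\cdot\Gamma)^2. \tag{3.2}$$
Hence the integers $B\cdot C-2p_a(C)$, for $C$ integral with $L\cdot C=d$, have a minimum $\beta$. Fix a curve $C_0$ attaining it. We must show that, for large $m$, the least length of a subscheme not separated by $M$ is $dm+\beta+2$.

For large $m$ we have $H^1(C_0,M)=0$, and there is a nonzero homomorphism $\omega_{C_0}\to M|_{C_0}$. It is injective because $C_0$ is integral. Its image is $\mathcal I_Z\otimes M$ for a subscheme $Z\subset C_0$ of length
$$\chi(M|_{C_0})-\chi(\omega_{C_0})=M\cdot C_0-2p_a(C_0)+2=dm+\beta+2 .$$
Now $H^1(C_0,\mathcal I_Z\otimes M)=H^1(\omega_{C_0})\neq0$, while $H^1(C_0,M)=0$. So $Z$ is not separated.

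Conversely, suppose that some subscheme of length at most $dm+\beta+1$ is not separated. Take a minimal one, of length $\ell$. For large $m$ we have $\ell\le 2dm\le\varepsilon m^2$, so (i) gives a curve $\Gamma$ with $L\cdot\Gamma\le16d$ and
$$m\,L\cdot\Gamma+B\cdot\Gamma-2p_a(\Gamma)+2\le \ell\le dm+\beta+1. \tag{3.3}$$

By (3.2), the quantity $B\cdot\Gamma-2p_a(\Gamma)$ is bounded below independently of $m$. So for large $m$, (3.3) forces $L\cdot\Gamma=d$. By the minimality of $d$, the curve $\Gamma$ is irreducible and generically reduced. Having no embedded points, it is integral. But then $B\cdot\Gamma-2p_a(\Gamma)\ge\beta$, which contradicts (3.3). $\square$

*Proof of the Corollary.* Apply part (ii) of the Theorem with $B=K_X$ and $m=n+k+1$. For large $k$, the bundle $K_X+(n+k+1)L$ is $k$-very ample if and only if
$$k\le d(n+k+1)+\beta .$$
If $d\ge2$, this holds for all large $k$. If $d=1$, it says that $\beta\ge -n-1$, which is (1.1) for all curves of degree one. This proves (i) and (ii). We now take the three cases of (iii) in turn.

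(a) By Mori's cone theorem $K_X+(n+1)L$ is nef. So $K_X\cdot C\ge -n-1$, which is (1.1) when $p_a(C)=0$.

(b) Let $\mathcal N$ be the normal bundle of $C$ and $\mu$ its slope. By adjunction,
$$(n-1)\mu=2p_a(C)-2-K_X\cdot C.$$
We must show that $\mu\le 1$, and we may assume $\mu>0$.

The pullback of $\operatorname{Sym}^j\mathcal N^*\otimes L^{m}$ to the normalization is semistable of slope $m-j\mu$. A semistable bundle of slope $\sigma$ on a smooth curve has no sections if $\sigma<0$, and has $h^0\le(\sigma+1)\cdot\operatorname{rank}$ if $\sigma\geq 0$. Filtering $H^0(X,mL)$ by the powers of the ideal of $C$, we obtain
$$h^0(X,mL)\le\sum_{0\le j\le m/\mu}\binom{j+n-2}{n-2}(m-j\mu+1)=\frac{m^n}{n!\,\mu^{n-1}}+O(m^{n-1}).$$
Therefore $1\le L^n\le\mu^{1-n}$, and $\mu\le1$.

(c) Let $D_1,\dots,D_{n-1}$ be the divisors. Their Koszul complex maps to $\mathcal O_C$, and this map is a quasi-isomorphism at the generic point of $C$. Apply $R\mathcal Hom(-,\omega_X)$, take cohomology in degree $n-1$, and restrict to $C$. We get a homomorphism
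$$\omega_C\longrightarrow \omega_X(D_1+\dots+D_{n-1})|_C$$
which is generically an isomorphism, hence injective with finite cokernel. Comparing Euler characteristics gives
$$p_a(C)-1\le K_X\cdot C+(n-1)+1-p_a(C),$$
which is (1.1). $\square$

**Remark 3.1.** Equality in (1.1) occurs for curves of arbitrarily large genus. Let $X$ be the blow up of $\mathbb P^3$ at all but one of the base points of a general net of surfaces of degree $e\ge5$, and let $L=eH-\sum E_i$. Angelini proves in [A, §3] that $L$ is ample. Two general members of the net meet on $X$ in a smooth curve $C$ with $L\cdot C=1$ and $\omega_C=(K_X+2L)|_C$. By the Theorem, $K_X+(k+3)L$ is not $k$-very ample for large $k$.
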